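\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\numberwithin{equation}{section}

\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hspace*{\fill}{\sl q.e.d.}\par\medskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Projective toric varieties and\\ Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

By the theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS},
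a smooth projective variety is formal: its rational homotopy type is
determined by its cohomology ring. Smooth complete toric varieties are
formal whether or not they are projective \cite{PR}.

Formality is known to fail in two neighboring classes. Baskakov \cite{B}
found nontrivial triple Massey products on complements of coordinate
subspace arrangements, which are smooth toric varieties but are not
complete. Further examples, of every order, are given in
\cite{DS}, \cite{L} and \cite{GL}. Singular projective varieties may also
be nonformal because of their fundamental groups \cite{KK}, although
Chataur and Cirici \cite{CC} proved formality for large classes with
isolated singularities. Neither source of examples applies to a complete
toric variety. It is simply connected, and the weights of its cohomology
classes do not exceed their degrees, in contrast with the classes used by
Baskakov.

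This leaves the question whether complete toric varieties with arbitrary
singularities are formal. We know of no answer in the literature. In this
paper we prove the following.

(1) Every complete toric variety of dimension at most three is formal.

(2) There is a nonformal projective toric variety of every dimension
$r\geq 4$. Formality is not determined by the combinatorial type of the
fan.

(3) For every finite simplicial complex $K$, the polyhedral product
$(D^3,S^2)^K$ is a homotopy retract of a projective toric variety.

(4) For every $k\geq 3$, some projective toric variety has a nontrivial
$k$-fold Massey product.

Statement (3) holds without rationalization, and it implies that every
finite complex is, up to suspension, a stable retract of a projective toric
variety. We do not determine all the unstable retracts.

In \S1, we recall the weight decomposition of the cohomology. It is used
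in \S2 to prove (1).

In \S3, we obtain (2) by twisting a singular toric threefold over the
projective line.

The varieties in (3) are constructed in \S4, together with explicit
formulas for the retraction and its section. We deduce (4) in \S5.

\section*{Notation}

Toric varieties are normal, are defined over $\C$, and carry the classical
topology. We follow \cite{F} for their basic properties. We write $N$ for
the lattice of one-parameter subgroups of the torus and $M$ for its dual.
For a cone $\sigma$, we write $N[\sigma]_\Q$ for the quotient of
$N_\Q=N\otimes\Q$ by the span of $\sigma$.

Homology and cohomology have coefficients in $\Q$. A {\em model} of a space
is a commutative differential graded algebra connected to its algebra of
rational polynomial forms by a chain of quasi-isomorphisms \cite{FHT}. The
space is {\em formal} if its cohomology ring, with zero differential, is a
model.

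For a homogeneous element $c$ of a model, put $\bar c:=(-1)^{\deg c}c$.
A {\em defining system} for classes $\alpha_1,\ldots,\alpha_k$ is a family
$(c_{i,j})$, indexed by $1\leq i\leq j\leq k$ with $(i,j)\neq(1,k)$, such
that $c_{i,i}$ represents $\alpha_i$ and
\[
dc_{i,j}=\sum_{s=i+1}^{j}\bar c_{i,s-1}\,c_{s,j}\;.
\]
Its {\em value} is the class of the cocycle
$\sum_{s=2}^k\bar c_{1,s-1}c_{s,k}$. The Massey product
$\langle\alpha_1,\ldots,\alpha_k\rangle$ is the set of all values. It does
not depend on the model. We call it {\em nontrivial} if it is not empty and
does not contain zero. A space with a nontrivial Massey product of order
$k\geq 3$ is not formal.

A space $Y$ is a {\em homotopy retract} of $X$ if there are maps
$s\colon Y\to X$ and $\rho\colon X\to Y$ with $\rho\circ s$ homotopic to
the identity. In this case, if $\langle\alpha_1,\ldots,\alpha_k\rangle$ is
nontrivial on $Y$, then so is
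$\langle\rho^*\alpha_1,\ldots,\rho^*\alpha_k\rangle$ on $X$, because
$\rho^*$ maps the first set into the second and $s^*$ maps the second into
the first.

\section{The weights of cohomology classes}

Let $X$ be the toric variety of a complete fan $\Delta$ of dimension $r$,
and let $\Delta(i)$ be the set of $i$-dimensional cones. Multiplication by
$2$ on $N$ defines a finite morphism $\varphi\colon X\to X$ which preserves
every orbit. Let $\HH^{p,q}(X)$ be the generalized eigenspace of
$\varphi^*$ on $\HH^{p+q}(X)$ for the eigenvalue $2^p$. We say that its
elements have {\em weight} $p$; this is half of their weight in the sense
of mixed Hodge theory. Weights add under the cup product.

The next lemma is known (see \cite{J}, \cite{T}, \cite{W}). We recall the
argument.

\begin{Lem}\label{weights}
$\HH^*(X)$ is the direct sum of the spaces $\HH^{p,q}(X)$ with
$0\leq p\leq q\leq r$. Moreover, the following hold.

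{\rm (1)} $\HH^{0,q}(X)=0$ for $q>0$.

{\rm (2)} $\HH^{p,r}(X)=0$ for $p<r$.

{\rm (3)} The cycle map identifies the rational divisor class group of $X$
with $\HH_{2r-2}(X)$.
\end{Lem}

\Proof
Filter $X$ by the unions of the orbits of dimension at most $q$. The orbit
of $\sigma\in\Delta(r-q)$ is homeomorphic to $\R^q\times(S^1)^q$. Its
Borel--Moore homology in degree $p+q$ is $\bigwedge^pN[\sigma]_\Q$, and
$\varphi$ acts on this space by $2^p$. Hence the first page of the homology
spectral sequence consists of the complexes $C_{p,\bullet}$ with
\[
C_{p,q}=\bigoplus_{\sigma\in\Delta(r-q)}\textstyle\bigwedge^pN[\sigma]_\Q\;.
\]
The components of the boundary map are the natural projections, with the
incidence signs of the fan \cite{J}. All later differentials change $p$ and
commute with $\varphi$, so they vanish. Thus $\HH^{p,q}(X)$ is dual to the
$q$-th homology of $C_{p,\bullet}$, and the first assertion follows.

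Up to indexing, $C_{0,\bullet}$ is the augmented cochain complex of the
cell decomposition of the $(r-1)$-sphere given by $\Delta$. This proves
(1).

An element of $\bigwedge^pN_\Q$ is a cycle in $C_{p,r}$ exactly when its
exterior product with the generator of every ray is zero. Since the rays
span $N_\Q$, such an element is zero unless $p=r$. This proves (2).

By (2), $\HH_{2r-2}(X)$ is the cokernel of $C_{r-1,r}\to C_{r-1,r-1}$. The
target has the invariant prime divisors as a basis. Under
$\bigwedge^{r-1}N_\Q\simeq M_\Q$, the map sends a character to its divisor.
This proves (3).
\QED

\begin{Cor}\label{three}
If $r=3$, then $\HH^1(X)=\HH^5(X)=0$, and $\HH^2(X)$, $\HH^3(X)$ and
$\HH^4(X)$ have weights $1$, $1$ and $2$, respectively. The map
\[
\HH^4(X)\longrightarrow\Hom(\HH^2(X),\HH^6(X))
\]
given by the cup product is surjective.
\end{Cor}

\Proof
The first sentence is read off from Lemma~\ref{weights}. By
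\cite[\S3.4]{F}, we have $\HH^2(X)=\Pic(X)_\Q$, and this group embeds in
the rational divisor class group. By Lemma~\ref{weights},(3), the cap
product with the fundamental class is therefore an injection
$\HH^2(X)\to\HH_4(X)$. The map in question is its transpose.
\QED

\section{The formality in low dimensions}

A singular toric threefold need not satisfy Poincar\'e duality. However,
the part of the duality given by Corollary~\ref{three} suffices for the
argument which proves the formality of simply connected six-manifolds
(cf.\ \cite{NM}, \cite{FM}).

We use the following criterion \cite[Thm.~4.1]{DGMS}. A minimal algebra is
formal if it has generating spaces $V^i=C^i\oplus B^i$ such that $d$
vanishes on $C^i$, $d$ is injective on $B^i$, and every cocycle in the
ideal generated by $\bigoplus_iB^i$ is exact.

\begin{Lem}\label{criterion}
Let $Y$ be a simply connected finite complex with $\HH^i(Y)=0$ for $i=5$
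and for $i\geq 7$. If the map $\HH^4(Y)\to\Hom(\HH^2(Y),\HH^6(Y))$ is
surjective, then $Y$ is formal.
\end{Lem}

\Proof
We work in the minimal model of $Y$. In each degree $i$, choose a space
$C^i$ of cocycles which maps isomorphically onto the image of all cocycles
in the space of indecomposables. Complete it to a space of generators
$V^i=C^i\oplus B^i$. Then the $B^i$-component of any cocycle of degree $i$
is zero. In particular, $d$ is injective on $B^i$. We have $V^1=0$, $B^2=0$
and $V^2=\HH^2(Y)$.

Let $I$ be the ideal generated by $\bigoplus_iB^i$. Since $I^3=B^3$ and
$I^4=B^4$, there is no nonzero cocycle in $I$ of degree at most $4$.
Cocycles of degree $5$ or of degree at least $7$ are exact by assumption.
It remains to treat the space $Z$ of cocycles in $I^6$, which is contained
in $B^4\cdot V^2\oplus B^3\cdot V^3$.

The projection $Z\to B^4\otimes V^2$ is injective. Indeed, let
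$w\in B^3\cdot V^3$ be a cocycle, and let $\{b_l\}$ be a basis of $B^3$.
Then
\[
0=dw=\sum_l db_l\cdot\frac{\partial w}{\partial b_l}
\in\Sym^2V^2\otimes V^3\;.
\]
The elements $db_l$ are linearly independent. Hence $w$ involves no $b_l$,
and so $w=0$.

Consequently, there is a linear map
$\beta\colon B^4\otimes V^2\to\HH^6(Y)$ whose composite with the projection
sends each element of $Z$ to its cohomology class. By the surjectivity
assumption, there is a linear map $\psi$ from $B^4$ to the cocycles of
degree $4$ with $\beta(b\otimes a)=[\psi(b)a]$. Replace $B^4$ by
$\{b-\psi(b)\;;\;b\in B^4\}$. The preceding observations hold for the new
generators as well. The cocycles of degree $6$ in the new ideal are the
elements $z-\sum_l\psi(b'_l)a_l$, where $z\in Z$ has the projection
$\sum_lb'_l\otimes a_l$. They are exact by the choice of $\psi$.
\QED

\begin{Thm}\label{low}
Every complete toric variety of dimension at most three is formal.
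\end{Thm}

\Proof
It is simply connected \cite[\S3.2]{F}. The hypotheses of
Lemma~\ref{criterion} hold trivially in dimension at most two, and they
hold by Corollary~\ref{three} in dimension three.
\QED

\section{The bundles over the projective line}

Let $F$ be a projective toric threefold with fan $\Delta$, and let
$\lambda\in N$. We let $\C^*$ act on $F$ through $\lambda$ and form the
associated bundle
\[
X_\lambda:=(\C^2\setminus\{0\})\times_{\C^*}F\longrightarrow\PP^1\;.
\]
This is a toric fourfold. Up to the sign convention for $\lambda$, the
maximal cones of its fan in $N\oplus\Z$ are spanned by a maximal cone of
$\Delta$ and one of the vectors $(0,1)$ and $(\lambda,-1)$. In particular,
the combinatorial type of this fan is independent of $\lambda$. A
linearized ample line bundle on $F$ gives a relatively ample one on
$X_\lambda$, so $X_\lambda$ is projective.

Topologically, $X_\lambda$ is the restriction to $\PP^1\subset\PP^\infty$
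of the Borel fibration of the circle action on $F$. Let $x$ be the
generator of $\HH^2(\PP^\infty)$. The spectral sequence of the Borel
fibration has $E_2=\Q[x]\otimes\HH^*(F)$. We define
$\theta\colon\HH^i(F)\to\HH^{i-1}(F)$ by $d_2(c)=x\otimes\theta(c)$.

The following lemma is a form of the fact that cohomology classes of a
singular toric variety need not have equivariant lifts (cf.\ \cite{KP}).

\begin{Lem}\label{theta}
The map $\theta$ vanishes on $\HH^3(F)$. If $\HH^3(F)\neq 0$ and $\lambda$
has only finitely many fixed points on $F$, then $\theta$ does not vanish
on $\HH^4(F)$.
\end{Lem}

\Proof
The map $\varphi$ is equivariant with respect to the squaring map of the
circle. It therefore acts on the spectral sequence, and it multiplies $x$
by $2$. Hence the differentials preserve weights if we give $x$ the weight
one. By Corollary~\ref{three}, all classes of total degree $4$ in $E_2$
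have weight two, while $\HH^3(F)$ has weight one. So every differential
vanishes on $\HH^3(F)$. Since $\HH^1(F)=0$, every differential vanishes on
$\HH^2(F)$, and only $d_2$ can be nonzero on $\HH^4(F)$.

Suppose that $\theta$ vanishes on $\HH^4(F)$. Since $\HH^5(F)=0$ and
$\HH^6(F)$ is spanned by the cube of an ample class, the spectral sequence
degenerates. Then the odd part of the equivariant cohomology of $F$ is a
nonzero free $\Q[x]$-module. On the other hand, it is a torsion module by
the localization theorem, because the fixed point set is finite. This is a
contradiction.
\QED

\begin{Prop}\label{triple}
Assume that $\HH^3(F)\neq 0$ and that $\lambda$ has only finitely many
fixed points on $F$. Then $\langle x,x,[u]\rangle$ is nontrivial for some
$[u]\in\HH^3(X_\lambda)$.
\end{Prop}

\Proof
Take a relative Sullivan model of $X_\lambda\to\PP^1$ \cite[\S15]{FHT}, and
change its base along the quasi-isomorphism from the minimal model of
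$\PP^1$ to $\Q[x]/(x^2)$. We obtain a model of $X_\lambda$ of the form
\[
\bigl(\Q[x]/(x^2)\otimes A,\;D=d+x\vartheta\bigr)\;.
\]
Here $(A,d)$ is a model of $F$, and $\vartheta$ is a derivation of degree
$-1$ which anticommutes with $d$ and induces $\theta$.

By Lemma~\ref{theta}, there is a cocycle $c\in A^4$ with $\theta[c]\neq 0$.
Put $u_0:=\vartheta c$. By the same lemma, $\vartheta u_0=-du_1$ for some
$u_1$. Then $u:=u_0+xu_1$ is a $D$-cocycle, and
\[
x\cdot x=0,\qquad x\cdot u=Dc\;.
\]
Hence
\[
\langle x,x,[u]\rangle=[xc]+x\cdot\HH^4(X_\lambda)
+\HH^3(X_\lambda)\cdot[u]\;.
\]
By Lemma~\ref{weights}, $\HH^3(X_\lambda)$ has weight one and
$\HH^{2,4}(X_\lambda)=0$. So the last summand is zero.

Suppose that the product contains zero. Then there are a $D$-cocycle
$v_0+xv_1$ of degree $4$ and an element $w_0+xw_1$ of degree $5$ with
$xc-xv_0=D(w_0+xw_1)$. This means
\[
dv_0=0,\quad\vartheta v_0=-dv_1,\quad dw_0=0,\quad
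c-v_0=\vartheta w_0+dw_1\;.
\]
Since $\HH^5(F)=0$, the element $w_0$ is exact, and so is $\vartheta w_0$.
Therefore $[c]=[v_0]$ and $\theta[c]=\theta[v_0]=0$. This contradicts the
choice of $c$.
\QED

\begin{Thm}\label{four}
For every $r\geq 4$, there are two projective toric varieties of dimension
$r$ with combinatorially equivalent fans, of which one is formal and the
other has a nontrivial triple Massey product.
\end{Thm}

\Proof
Let
\[
F:=\{y_1y'_1=y_2y'_2=y_3y'_3\}\subset\PP^5\;.
\]
This is the toric threefold of an octahedron, and its fan consists of the
cones over the faces of a cube. A function on the vertices of the cube
which is affine on each facet is affine. So the piecewise linear functions
on the fan form a space of dimension $4$, and $b_2(F)=4-3=1$. By
Lemma~\ref{weights},(3), we have $b_4(F)=8-3=5$. The Euler characteristic
of $F$ is the number $6$ of maximal cones. Hence $b_3(F)=2$.

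Let $\lambda$ act with the exponent $i$ on $y_i$ and the exponent $-i$ on
$y'_i$. The six exponents are distinct, so the fixed points are the six
coordinate points. By Proposition~\ref{triple}, $X_\lambda$ has a
nontrivial triple Massey product. So does $X_\lambda\times\PP^{r-4}$, of
which it is a retract. The fan of this variety is combinatorially
equivalent to that of $F\times\PP^1\times\PP^{r-4}$, which is a product of
formal spaces by Theorem~\ref{low}.
\QED

\section{The polyhedral products as retracts}

Let $K$ be a simplicial complex on $[m]:=\{1,\ldots,m\}$. For pairs of
spaces $(Y_a,Y'_a)$, $a\in[m]$, the {\em polyhedral product}
$(Y_a,Y'_a)^K$ is the set of $y\in\prod_aY_a$ such that
$\{a\;;\;y_a\notin Y'_a\}$ is a face of $K$. The inclusion
\begin{equation}\label{open}
(D^{n_a+1},S^{n_a})^K\subset(\R^{n_a+1},\R^{n_a+1}\setminus\{0\})^K
\end{equation}
is a homotopy equivalence. Indeed, the two sides are covered, by
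subcomplexes and by open sets respectively, by the products indexed by the
faces of $K$. These covers are closed under intersection, and the inclusion
is an equivalence on each member.

Let $\Gamma$ be the cone of positive semidefinite Hermitian $2\times 2$
matrices of rank at most one. Its elements are the matrices $t\,xx^*$ with
$t\geq 0$ and $x\in\C^2$ a unit vector. Taking the traceless part is a
homeomorphism from $\Gamma$ onto $\R^3$ which preserves the origin. Thus
\[
U_K:=(\Gamma,\Gamma\setminus\{0\})^K
\]
is homotopy equivalent to $(D^3,S^2)^K$.

In the rest of this section, $\tau$ runs over the maximal faces of $K$.
We put
\[
E_\tau:=\bigotimes_{a\in[m]\setminus\tau}\C^2,\qquad
W:=\bigoplus_\tau E_\tau\otimes E_\tau^*=\bigoplus_\tau\End(E_\tau)\;,
\]
with the standard Hermitian norms. An empty tensor product is $\C$. For
nonzero vectors $x_1,\ldots,x_m\in\C^2$, we write
$x_\tau:=\bigotimes_{a\notin\tau}x_a\in E_\tau$. Let $X_K$ be the set of
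lines in $W$ spanned by the vectors
\begin{equation}\label{point}
\xi=(\xi_\tau)_\tau,\qquad \xi_\tau=x_\tau\otimes z_\tau\;,
\end{equation}
where the $x_a$ are nonzero and the $z_\tau\in E_\tau^*$ are not all zero.

\begin{Lem}\label{toric}
$X_K$ is a projective toric variety.
\end{Lem}

\Proof
The subspaces $\bigoplus_\tau x_\tau\otimes E_\tau^*$ of $W$ form a vector
bundle over $(\PP^1)^m$, and $X_K$ is the image of its projectivization.
So $X_K$ is closed and irreducible.

We obtain a dense subset by taking $x_a=(1,y_a)$. Let $z_{\tau,j}$ be the
coordinates of $z_\tau$. The homogeneous coordinate ring of $X_K$ is then
generated by the monomials
\[
z_{\tau,j}\prod_{a\in S}y_a\qquad(S\subset[m]\setminus\tau)\;.
\]
A monomial $\prod z_{\tau,j}^{\,n_{\tau,j}}\prod y_a^{\,e_a}$ with integer
exponents is a product of these if and only if
\[
n_{\tau,j}\geq 0\quad\mbox{and}\quad
0\leq e_a\leq\sum_{\tau\not\ni a}\sum_jn_{\tau,j}
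\]
for all indices. Necessity is clear. For sufficiency, attach the $e_a$
factors $y_a$ to distinct factors $z_{\tau,j}$ with $a\notin\tau$,
independently for each $a$. Hence the ring is the semigroup ring of the
lattice points in a rational polyhedral cone. It is normal, and its
projective spectrum is a toric variety.
\QED

\begin{Thm}\label{retract}
The polyhedral product $(D^3,S^2)^K$ is a homotopy retract of $X_K$.
\end{Thm}

\Proof
For $h=(h_a)\in U_K$, define
\[
s(h):=\Bigl[\,\bigl(\textstyle\bigotimes_{a\notin\tau}h_a\bigr)_\tau\,\Bigr]
\in\PP(W)\;.
\]
The set $\{a\;;\;h_a=0\}$ lies in some $\tau$, and the corresponding
component is nonzero. So $s$ is well defined and continuous. Write
$h_a=t_a\,x_ax_a^*$ with unit vectors $x_a$, chosen arbitrarily when
$t_a=0$. Then the vector above has the form (\ref{point}) with
$z_\tau=(\prod_{a\notin\tau}t_a)\,x_\tau^*$. Thus $s$ maps $U_K$ to $X_K$.

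For $a\notin\tau$, let $\tr_{\tau,a}\colon\End(E_\tau)\to\End(\C^2)$ be the
trace over all tensor factors other than the $a$-th. For $[\xi]\in\PP(W)$,
define
\[
\rho_a([\xi]):=\frac{1}{\|\xi\|^2}\sum_{\tau\not\ni a}
\tr_{\tau,a}(\xi_\tau\xi_\tau^*)\;.
\]
This is a continuous function on $\PP(W)$. If $\xi$ is given by
(\ref{point}) with unit vectors $x_a$, then
\begin{equation}\label{rho}
\rho_a([\xi])=w_a\,x_ax_a^*,\qquad
w_a:=\sum_{\tau\not\ni a}\|z_\tau\|^2\Big/\sum_\tau\|z_\tau\|^2\;.
\end{equation}
Choose $\tau$ with $z_\tau\neq 0$. Then $w_a>0$ for all $a\notin\tau$, so
$\{a\;;\;w_a=0\}$ is a face of $K$. Hence $\rho:=(\rho_a)$ maps $X_K$ to
$U_K$.

By (\ref{rho}), the matrix $\rho_a(s(h))$ is a nonnegative multiple of
$h_a$ if $h_a\neq 0$. If $h_a=0$, then $z_\tau=0$ for all $\tau\not\ni a$,
and $\rho_a(s(h))=0$. It follows that
\[
(1-t)\,h+t\,\rho(s(h))\qquad(0\leq t\leq 1)
\]
lies in $\Gamma^m$, and that for $t<1$ it has the same zero components as
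$h$. This is a homotopy in $U_K$ from the identity to $\rho\circ s$.
\QED

\begin{Cor}
The suspension $\Sigma^{2m+2}|K|$ is a homotopy retract of $\Sigma X_K$.
\end{Cor}

\Proof
By \cite{BBCG}, the suspension of $(D^3,S^2)^K$ is homotopy equivalent to
the wedge of the spaces $\Sigma^{2|S|+2}|K_S|$, where $S$ runs over the
nonempty subsets of $[m]$ and $K_S$ is the full subcomplex on $S$. Take the
summand with $S=[m]$.
\QED

Spheres of other dimensions are obtained by the usual simplicial wedge
construction.

\begin{Cor}\label{wedge}
For any positive integers $l_1,\ldots,l_m$, the space
$(D^{3l_a},S^{3l_a-1})^K$ is a homotopy retract of a projective toric
variety.
\end{Cor}

\Proof
Replace each vertex $a$ by a block of $l_a$ vertices. Let $K'$ consist of
the sets $S$ of new vertices such that the blocks contained in $S$ form a
face of $K$. Then $U_{K'}$ is homeomorphic to
$(\R^{3l_a},\R^{3l_a}\setminus\{0\})^K$. Apply (\ref{open}) and
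Theorem~\ref{retract}.
\QED

\section{The higher Massey products}

Let $K$ be a simplicial complex on $[m]$, and let $n_1,\ldots,n_m\geq 3$ be
odd integers. Let $R$ be the graded commutative algebra with generators
$u_a$ of degree $n_a$ and $v_a$ of degree $n_a+1$, with the relations
\[
u_av_a=v_a^2=0,\qquad\prod_{a\in S}v_a=0\quad(S\notin K)\;,
\]
and with $du_a=v_a$ and $dv_a=0$. Then $R$ is a model of
$(D^{n_a+1},S^{n_a})^K$. This is the theorem of F\'elix and Tanr\'e
\cite[Thm.~1]{FT}, applied to the surjective models
$\Q\oplus\Q u_a\oplus\Q v_a\to\Q\oplus\Q u_a$ of the inclusions
$S^{n_a}\subset D^{n_a+1}$.

For $S\subset[m]$, put $n(S):=\sum_{a\in S}n_a$, and let $R_S$ be the span
of the monomials $\prod_{a\in T}v_a\prod_{a\in S\setminus T}u_a$ with
$T\in K_S$. Such a monomial has degree $n(S)+|T|$. As a complex, $R$ is the
direct sum of the $R_S$. After changing the signs of the basis elements,
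$R_S$ is the augmented cochain complex of $K_S$. Thus
\begin{equation}\label{hochster}
\HH^{n(S)+t}(R_S)\simeq\widetilde\HH^{t-1}(K_S)\;.
\end{equation}

We need a standard condition under which a Massey product has only one
value.

\begin{Lem}\label{unique}
Let $(c_{i,j})$ be a defining system for classes
$\alpha_1,\ldots,\alpha_k$ of odd degrees. Assume that the cohomology
vanishes in the degree of $c_{i,j}$ whenever $i<j$ and $(i,j)\neq(1,k)$.
Then every defining system has the same value.
\end{Lem}

\Proof
All entries of a defining system $(c'_{i,j})$ have odd degrees. Let $C$ be
the strictly upper triangular matrix of size $k+1$ with $c'_{i,j}$ in the
position $(i,j+1)$ and with zero in the corner $(1,k+1)$. Then $dC+C^2$
vanishes outside the corner, and its corner entry represents the negative
of the value.

Let $g$ be the identity matrix plus a single entry $e$, of degree
$\deg c_{i,j}-1$, in the position $(i,j+1)$. Replacing $C$ by
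$gCg^{-1}-(dg)g^{-1}$ conjugates $dC+C^2$ by $g$, and hence leaves it
unchanged. It replaces $c'_{i,j}$ by $c'_{i,j}-de$, and otherwise it
affects only the entries whose index intervals strictly contain $[i,j]$.
If we reset the corner to zero, we obtain a defining system with the same
value.

Now use induction on $j-i$. Once the entries of the shorter intervals
agree, $c'_{i,j}-c_{i,j}$ is a cocycle. It is exact, by definition if $i=j$
and by assumption if $i<j$. The operation above therefore makes $c'_{i,j}$
equal to $c_{i,j}$.
\QED

\begin{Thm}\label{higher}
For every $k\geq 3$, there is a projective toric variety with a nontrivial
$k$-fold Massey product.
\end{Thm}

\Proof
Our complex and defining system are modeled on those of Limonchenko
\cite{L} for moment-angle complexes. We use spheres of very different
dimensions in order to remove the indeterminacy.

Let $K$ be the graph on $m=2k$ vertices $a_1,\ldots,a_k,b_1,\ldots,b_k$ in
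which all pairs are edges except
\begin{equation}\label{nonedge}
\{a_i,b_j\}\qquad(i\leq j,\;\;(i,j)\neq(1,k))\;.
\end{equation}
Identify the vertex set with $[2k]$ in any way, and put $l_a:=2^ak$ and
$n_a:=3l_a-1$. The integers $n_a$ are odd, and
$n_a-\sum_{a'<a}n_{a'}>2k$. Hence $|n(S)-n(S')|>2k$ for $S\neq S'$, and
each homogeneous part of $R$ lies in a single $R_S$. By
Corollary~\ref{wedge}, it suffices to find a nontrivial $k$-fold Massey
product in $R$.

For $1\leq i\leq j\leq k$, put
\[
y_i:=u_{a_i}u_{b_i},\qquad z_i:=v_{a_i}u_{b_i},\qquad
c_{i,j}:=z_i\,y_{i+1}\cdots y_j\;.
\]
The $y_i$ have even degrees and the $z_i$ have odd degrees. We have
$dz_i=v_{a_i}v_{b_i}=0$ and $dy_s=z_s-u_{a_s}v_{b_s}$. Therefore
\[
dc_{i,j}=\sum_{s=i+1}^j\bar c_{i,s-1}c_{s,j}
+\sum_{s=i+1}^jc_{i,s-1}\,u_{a_s}v_{b_s}\,y_{s+1}\cdots y_j\;.
\]
The $s$-th term of the second sum is divisible by $v_{a_i}v_{b_s}$. By
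(\ref{nonedge}), it vanishes unless $i=1$ and $s=j=k$. So the $c_{i,j}$
with $(i,j)\neq(1,k)$ form a defining system for $[z_1],\ldots,[z_k]$. The
same formula for $(i,j)=(1,k)$ shows that its value is
\[
-[\,c_{1,k-1}\,u_{a_k}v_{b_k}\,]\;.
\]
Under (\ref{hochster}), this is, up to sign, the class of the $1$-cochain
of $K$ supported on the edge $\{a_1,b_k\}$. It is not zero, since $K$
remains connected when this edge is removed.

Let $i<j$ and $(i,j)\neq(1,k)$, and put
$S:=\{a_i,\ldots,a_j,b_i,\ldots,b_j\}$. The degree of $c_{i,j}$ is
$n(S)+1$, and the cohomology of $R$ in this degree is
$\widetilde\HH^0(K_S)$. The vertices $a_s$ are pairwise adjacent, so are
the vertices $b_s$, and $\{a_j,b_i\}$ is an edge. Hence $K_S$ is connected
and this group is zero. By Lemma~\ref{unique}, the product
$\langle[z_1],\ldots,[z_k]\rangle$ consists of a single nonzero class.
\QED

\end{document}
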